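\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\nr}{\mathrm{nr}}

\title[Zero-cycles on cubic hypersurfaces]{Zero-cycles on cubic hypersurfaces via semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

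\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic hypersurface of dimension at least two over an algebraically closed valued field of characteristic zero. We show that if $X$ has a singular GIT semistable reduction, in any residue characteristic, then $X$ is $R$-trivial over every henselian extension. For cubic fourfolds, this covers exactly the degenerations whose limit period lies outside the image of the period map. We also show that a Hodge-theoretic obstruction to stable rationality, which is non-zero for very general cubic threefolds, vanishes for every smooth cubic of dimension at least five.
\end{abstract}

\maketitle

\section{Introduction}

The degenerations of cubic fourfolds are well understood. By the theorem of Laza \cite{laza} and Looijenga \cite{looijenga}, the periods of smooth cubic fourfolds fill the complement of two hyperplane arrangements $\calH_\Delta$ and $\calH_\infty$ in the period space $\calD/\Gamma$, and the GIT semistable limits account for the rest of the Baily--Borel compactification. Degeneration is also the main tool for proving that a variety is not stably rational \cite{voisin15,ctp,totaro,schreieder}. It has now settled the very general hypersurface of every degree $d\ge 4$ in every dimension (Hotchkiss \cite{hotchkiss}; B\"ohning--von Bothmer--Pirutka--Zhang \cite{bbpz}).

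Cubics are the remaining case. The very general cubic threefold is not stably rational (Engel--de Gaay Fortman--Schreieder \cite{egfs}), and the very general cubic fourfold is not rational (Katzarkov--Kontsevich--Pantev--Yu \cite{kkpy}). Stable irrationality is expected in every dimension $n\ge4$ (see \cite[\S1]{bbpz}), but it is known in none. One is led to ask whether some degeneration of cubics, perhaps a very singular one or one in characteristic $2$, carries an obstruction. Our main result says that none does.

\begin{theorem}\label{main1}
Let $k$ be an algebraically closed valued field of characteristic $0$, with residue field of arbitrary characteristic. Let $X$ be a smooth cubic hypersurface of dimension $n\ge2$ over $k$. Assume that $X$ has a model whose special fiber is singular and GIT semistable. Then, for every henselian valued extension $L$ of $k$, any two points of $X(L)$ are $R$-equivalent, and $\deg:\CH_0(X_L)\to\bZ$ is an isomorphism.
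\end{theorem}

There is no condition on the residue field of $L$. This matters, because in the specialization method it is the function field of a component of the special fiber. For a one-parameter family, the hypothesis just says that the family cannot be filled in by a smooth cubic after a finite base change. The theorem is not a formal consequence of the rationality of singular cubics: over the real Puiseux field its analogue already fails for a nodal limit (Remark \ref{remreal}).

\smallskip

The theorem applies to cubic threefolds, so the obstruction found in \cite{egfs} is a global one. It can be put in the following form. If a smooth complex cubic $n$-fold $X$ has a decomposition of the diagonal, then:
\begin{itemize}
\item[$(*)$] \emph{there is a divisor $D\subset X$ such that the inclusion $H^n_0(X,\bZ)\subset H^n(X,\bZ)$ of the primitive lattice lifts to a morphism of mixed Hodge structures $H^n_0(X,\bZ)\to H^n_D(X,\bZ)$.}
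\end{itemize}
By \cite{egfs} and an argument of Voisin \cite{voisin17}, condition $(*)$ fails for the very general cubic threefold (Proposition \ref{threefold}). Our second result is that this obstruction disappears in higher dimension.

\begin{theorem}\label{main2}
Every smooth complex cubic hypersurface of dimension $n\ge5$ satisfies $(*)$.
\end{theorem}

These results fall short of deciding whether the very general cubic of dimension $n\ge4$ is stably rational, or whether it has a decomposition of the diagonal. They show that specializing zero-cycles along a degeneration cannot decide the question (Corollary \ref{corspecial}), and that $n=4$ is the only open dimension in which $(*)$ could do so.

\smallskip

Section \ref{sectprelim} collects the facts that we need on $R$-equivalence, semistable cubics and unramified cohomology. No classification of semistable cubics is used; four applications of the Hilbert--Mumford criterion suffice.

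The main step for Theorem \ref{main1} is in section \ref{sectlocal}. A point $x\in X(L)$ is $R$-equivalent to a point of $X(k)$ as soon as it lies on the tangent hyperplane at an $L$-point of a rational curve defined over $k$. We produce such a curve, a singular plane cubic, and find the point of tangency by Hensel's lemma. This works directly unless the reduction of $x$ lies in the kernel of the Hessian at every singular point of the special fiber. In that case, either $x$ can be moved by a secant construction, or its reduction lies in a linear space of singular points, and semistability supplies a different curve.

In section \ref{sectconiveau} we show that for $n\ge5$ the \emph{integral} primitive cohomology is supported in codimension two. The two theorems are deduced in section \ref{sectproofs}. Section \ref{sectapp} contains the applications, including a description of $R$-equivalence on a degenerating cubic fourfold in terms of its limit period.

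\smallskip

The use of tangent sections and Hensel's lemma to study $R$-equivalence on cubics goes back to Manin \cite{manin}, Swinnerton-Dyer \cite{sd} and Madore \cite{madore}, whose results concern residue fields that are finite or otherwise small. The case of good reduction, for arbitrary residue fields, is due to Koll\'ar \cite{kollar}. In the opposite direction, degeneration does produce stably irrational cubics over fields that are not algebraically closed; see Colliot-Th\'el\`ene \cite{ct}. Theorem \ref{main2} rests on the consequences of the Bloch--Kato conjecture obtained by Colliot-Th\'el\`ene and Voisin \cite{ctv}, and on Collino's theorem \cite{collino} on cubic fivefolds.

\subsection*{Notations and Conventions}
Cubics lie in $\bP^{n+1}$, and $N=n+2\ge4$. Valuations may have any rank. We write $\calO$ and $\kappa$ for the valuation ring and the residue field of $k$, and $\calO_L$ and $\lambda$ for those of $L$. Thus $\calO$ is henselian and $\kappa$ is algebraically closed. A \emph{model} of $X$ is a cubic form $f$ over $\calO$ which defines $X$ in some linear coordinates and has non-zero reduction $\bar f$. Its \emph{special fiber} is $X_0=\{\bar f=0\}$. Points are represented by primitive vectors.

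We denote by $f_w$ the derivative of $f$ in the direction $w$, which is a quadratic form. We put $T(a,u,w)=f_{uw}(a)$, which is a symmetric trilinear form. In every characteristic,
\begin{align}
f(sa+tw)&=s^3f(a)+s^2t\,f_w(a)+st^2f_a(w)+t^3f(w),\label{taylor1}\\
f_w(a+u)&=f_w(a)+T(a,u,w)+f_w(u).\label{taylor2}
\end{align}
The reduction of $T$ is $\bar T$. For a complex cubic, $h$ is the hyperplane class and $H^n_0(X,\bZ)$ is the kernel of $\cup h$ on $H^n(X,\bZ)$.

\section{Preliminary results}\label{sectprelim}

\subsection{$R$-equivalence on cubic hypersurfaces}
Let $X$ be a smooth cubic of dimension $n\ge2$ over an algebraically closed field $k$ of characteristic $0$, and let $L$ be any extension of $k$. Recall that $R$-equivalence on $X(L)$ is generated by identifying any two points in the image of $\bP^1(L)$ under an $L$-morphism $\bP^1\to X_L$. Since $X$ is unirational, the points of $X(k)$ lie in a single class. We call a point of $X(L)$ \emph{trivial} if it lies in this class.

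We use the following result of Colliot-Th\'el\`ene and Sansuc \cite[Prop.~10]{cts}: in characteristic $0$, a birational morphism of smooth projective varieties induces a bijection on $R$-equivalence classes.

\begin{lemma}\label{lemthird}
Let $x\in X(L)$.
\begin{itemize}
\item[i)] If an $L$-line not contained in $X$ cuts out the cycle $a+a'+x$, with $a$ and $a'$ trivial, then $x$ is trivial.
\item[ii)] If $f_x(a)=0$ for some trivial point $a$, then $x$ is trivial.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W$ be the blow-up of $X\times X$ along the diagonal. A point of $W$ determines a line, and the third point of intersection gives a rational map $W\dashrightarrow X$. This map is regular wherever the line is not contained in $X$. Resolve it by a birational morphism $W'\to W$, with $W'$ smooth, which is an isomorphism over that locus. Since $W'(L)/R=(X(L)/R)^2$, the class of the third point depends only on the classes of the first two. If the line is defined over $k$, the third point lies in $X(k)$. This proves i).

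For ii) we may assume $x\ne a$. By \eqref{taylor1}, $f(sa+tx)=st^2f_a(x)$. So either the line through $a$ and $x$ lies in $X$, or it cuts out $2a+x$ and i) applies.
\end{proof}

\subsection{Semistable cubics}
We use the Hilbert--Mumford criterion in the following form. Suppose that some linear coordinates on $\kappa^N$ are given integer weights $w_1,\dots,w_N$, and that every monomial of $\bar f$ has weight strictly larger than $\frac3N\sum w_i$. Then $X_0$ is unstable.

\begin{lemma}\label{lemnormal}
A semistable cubic $X_0$ of dimension $n\ge2$ is integral and normal.
\end{lemma}
\begin{proof}
If a coordinate $z_1$ divides $\bar f$, the weights $(1,0,\dots,0)$ destabilize $X_0$, because $1>3/N$. Hence $X_0$ is integral. Suppose that it is singular along a prime divisor. A general plane section is an integral cubic curve, which has at most one singular point. So the divisor is a linear space $\{z_1=z_2=0\}$, and $\bar f\in(z_1,z_2)^2$. The weights $(1,1,0,\dots,0)$ then destabilize $X_0$, because $2>6/N$.
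\end{proof}

\begin{lemma}\label{lemlinear}
Let $X_0$ be a semistable cubic of dimension $n\ge2$.
\begin{itemize}
\item[i)] For every singular point $p\in X_0(\kappa)$, the bilinear form $\bar T(p,\cdot,\cdot)$ has rank at least $2$.
\item[ii)] Let $0\ne\Lambda\subset\kappa^N$ be a subspace with $\bP(\Lambda)\subset\Sing(X_0)$. Then there is a vector $b\in\kappa^N$ such that
$$\bar f(b)=0,\qquad \bar f_p(b)=0\ \text{ for all }p\in\Lambda,\qquad \bar T(b,\Lambda,\cdot)\ne0.$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=\dim\Lambda$, and choose coordinates $(x,y)$ with $\Lambda=\{y=0\}$. Then
$$\bar f=x_1q_1(y)+\dots+x_mq_m(y)+c(y).$$
Let $K\subset\kappa^{N-m}$ be the set of vectors at which all the $q_i$ and all their differentials vanish. It is a linear subspace, also in characteristic $2$. Write $K=\{z_1=\dots=z_r=0\}$, where the $z_j$ are among the coordinates $y$. The $q_i$ depend only on the $z_j$.

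Give weight $-2$ to the $x_i$, weight $1$ to the $z_j$, and weight $0$ to the other coordinates. Every monomial of $\bar f$ has weight at least $0$, so semistability gives
\begin{equation}\label{rbound}
r\ge 2m.
\end{equation}
For $m=1$ this says that $q_1$ is not the square of a linear form. Its polar form $\bar T(p,\cdot,\cdot)$ therefore has rank at least $2$, which is i).

The cone $Z=\{q_1=\dots=q_m=c=0\}\subset\kappa^{N-m}$ has codimension at most $m+1$, and any point of $Z\setminus K$ gives a vector $b$ as in ii). Suppose that $Z\subset K$. Then $r\le m+1$, and \eqref{rbound} forces $m=1$, $r=2$ and $Z=K$. Thus $c\in(z_1,z_2)$. Give weight $-1$ to $x_1$, weight $1$ to $z_1$ and $z_2$, and weight $0$ to the other coordinates. Every monomial of $\bar f$ now has weight at least $1>3/N$, a contradiction.
\end{proof}

When $k$ is the algebraic closure of a complete discretely valued field, every smooth cubic over $k$ has a model with semistable special fiber. This is semistable reduction in GIT; see \cite[Lemma 5.3]{mumford}, and \cite{seshadri} for the foundations in mixed characteristic.

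\subsection{Unramified cohomology with integer coefficients}
For a smooth projective complex variety $Y$, let $H^j(\bC(Y),\bZ)$ be the limit of the groups $H^j(U,\bZ)$ over the dense Zariski open sets $U$. By Bloch--Ogus \cite{bo}, it is the first term of a complex whose differentials are the residue maps. The kernel of the first differential is $H^j_{\nr}(Y,\bZ)$. Colliot-Th\'el\`ene and Voisin \cite[Thm.~3.1, Prop.~3.3]{ctv} proved that
\begin{equation}\label{eqctv}
H^j_{\nr}(Y,\bZ)=0\ \text{ for all } j>0,\ \text{ if }\CH_0(Y)=\bZ.
\end{equation}

\begin{lemma}\label{lemunram}
Let $Y$ be a complex cubic of dimension at least $2$ which is smooth or has a single node. Let $Z\subset Y$ be a closed subset of codimension at least $2$ which contains $\Sing(Y)$. Then for $j\ge2$ there is a divisor $D\supset Z$ such that $H^j(Y\setminus Z,\bZ)\to H^j(Y\setminus D,\bZ)$ is zero.
\end{lemma}
\begin{proof}
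The source is finitely generated, so it suffices to show that each of its classes vanishes in $H^j(\bC(Y),\bZ)$. Such a class has zero residue along every divisor of $Y$. If $Y$ is smooth, we conclude by \eqref{eqctv}.

If $Y$ has a node, its blow-up $\widetilde Y$ is smooth and rational, and the only possible residue is along the exceptional quadric $Q$. Since the residue maps form a complex, this residue lies in $H^{j-1}_{\nr}(Q,\bZ)=0$. The class thus lies in $H^j_{\nr}(\widetilde Y,\bZ)=0$.
\end{proof}

\section{$R$-equivalence around semistable cubics}\label{sectlocal}

In this section $k$, $X$ and $L$ are as in Theorem \ref{main1}, and $f$ is a model with singular semistable special fiber $X_0$. The result of the section is the following.

\begin{proposition}\label{proptrivial}
Every point $x\in X(L)$ is trivial.
\end{proposition}
\begin{proof}
Let $\xi\in X_0(\lambda)$ be the reduction of $x$. If $\bar T(p,\xi,\cdot)\ne0$ for some singular point $p\in X_0(\kappa)$, we apply Lemma \ref{case1}. Otherwise,
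\begin{equation}\label{kernel}
\bar T(p,\xi,\cdot)=0\quad\text{for every singular point }p\in X_0(\kappa).
\end{equation}
We then apply Lemma \ref{case2} if $\xi$ is a smooth point of $X_0$, and Lemma \ref{case3} if it is a singular point.
\end{proof}

\subsection{A criterion on the special fiber}
The following criterion involves only $\xi$ and data defined over $\kappa$. The point $b$ may be a smooth or a singular point of $X_0$.

\begin{proposition}\label{proplift}
Let $x\in X(L)$ have reduction $\xi$. Suppose that there are a point $b\in X_0(\kappa)$ and a $2$-dimensional subspace $\bar E\subset\kappa^N$ such that
\begin{itemize}
\item[i)] $\bar f_u(b)=0$ for all $u\in\bar E$;
\item[ii)] $\bar T(b,\cdot,\cdot)$ is non-degenerate on $\bar E$;
\item[iii)] $\bar f_\xi(b)=0$, and $\bar T(b,\cdot,\xi)$ does not vanish identically on $\bar E$.
\end{itemize}
Then $x$ is trivial.
\end{proposition}
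\begin{proof}
We first construct a singular plane section of $X$ over $k$, and then a point on it whose tangent hyperplane contains $x$.

\smallskip
\noindent{\bf Step 1 (The plane cubic).}
By i), $\bar T(b,b,u)=2\bar f_u(b)=0$ for $u\in\bar E$. By ii), it follows that $b\notin\bar E$. Lift $\bar E$ to a direct summand $E\subset\calO^N$. Choose a linear form $\ell$ over $\calO$ with $\ell(E)=0$ and $\bar\ell(b)=1$, and work in the chart $\{\ell=1\}\cong\bA^{n+1}_\calO$.

Let $P$ be the subscheme of this chart defined by $f_u=0$ for $u\in E$. The differentials of these two equations at $b$ are the forms $\bar T(b,u,\cdot)$. By ii), $P$ is smooth over $\calO$ of relative dimension $n-1$ near $b$, and its tangent spaces there are complementary to $E$.

The function $\bar f$ does not vanish identically on $P_\kappa$ near $b$. Otherwise, at each nearby point of $P_\kappa$, the differential $d\bar f$ would vanish both on the tangent space of $P_\kappa$ and on $\bar E$. Then $X_0$ would be singular in codimension one, contrary to Lemma \ref{lemnormal}.

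We can therefore cut $P\cap\{f=0\}$ by $n-2$ affine linear equations over $\calO$ so that $b$ is an isolated point of the special fiber. The resulting scheme is defined by $n+1$ equations in $\bA^{n+1}_\calO$, so it is flat and quasi-finite over $\calO$ at $b$. Since $\calO$ is henselian, its local ring at $b$ is a non-zero finite flat $\calO$-algebra. Since $k$ is algebraically closed, this algebra has an $\calO$-point. We obtain a point $a_0\in X(k)$ which reduces to $b$ and satisfies $f_u(a_0)=0$ for all $u\in E$.

By ii), the binary quadratic form $f_{a_0}|_E$ has unit discriminant. Hence $E$ has a basis $u,u'$ with $f_{a_0}(su+tu')=st$. By \eqref{taylor1},
\begin{equation}\label{plane}
f(za_0+su+tu')=zst+f(su+tu').
\end{equation}
So the plane spanned by $a_0$ and $E$ meets $X$ in a cubic curve $C$ which is singular at $a_0$. The components of $C$ are rational curves over $k$, and their singular points are defined over $k$. Thus every point of $C(L)$ is trivial.

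\smallskip
\noindent{\bf Step 2 (The point of tangency).}
By iii), after exchanging $u$ and $u'$ if necessary, $\bar T(b,\bar u,\xi)\neq0$. Put $a(s,\tau)=a_0+s(u+\tau u')$, and consider the two equations over $\calO_L$
$$\tau+s\,f(u+\tau u')=0,\qquad f_x\bigl(a(s,\tau)\bigr)=0.$$
By iii), their reductions have the solution $s=\tau=0$. By \eqref{taylor2}, the Jacobian matrix at this solution is
$$\begin{pmatrix}\bar f(\bar u)&1\\ \bar T(b,\bar u,\xi)&0\end{pmatrix},$$
which is invertible. By Hensel's lemma the system has a solution in $\calO_L$. The first equation and \eqref{plane} show that $a=a(s,\tau)$ lies on $C$, so $a$ is trivial. The second equation and Lemma \ref{lemthird} ii) show that $x$ is trivial.
\end{proof}

\subsection{The three cases}

\begin{lemma}\label{case1}
If $\bar T(p,\xi,\cdot)\ne0$ for some singular point $p\in X_0(\kappa)$, then $x$ is trivial.
\end{lemma}
\begin{proof}
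By Lemma \ref{lemlinear} i), the form $\bar T(p,\cdot,\cdot)$ is non-degenerate on a general $2$-dimensional subspace $\bar E\subset\kappa^N$. These subspaces span $\kappa^N$, so $\bar T(p,\cdot,\xi)$ is non-zero on one of them. All first derivatives of $\bar f$ vanish at $p$. Hence Proposition \ref{proplift} applies with $b=p$.
\end{proof}

\begin{lemma}\label{case2}
If \eqref{kernel} holds and $\xi$ is a smooth point of $X_0$, then $x$ is trivial.
\end{lemma}
\begin{proof}
Fix a singular point $p\in X_0(\kappa)$. Each of the conditions $\bar T(p,\alpha,\cdot)=0$ and $\bar f_\alpha(\xi)=0$ defines a proper subspace of vectors $\alpha\in\kappa^N$. Since $X_0$ is integral, it has a smooth $\kappa$-point $\alpha$ outside both subspaces. Lift $\alpha$ to a point $a\in X(k)$. Then $f_a(x)$ is a unit, so the line through $a$ and $x$ is not contained in $X$. By \eqref{taylor1}, its third point of intersection with $X$ is
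$$y=f_x(a)\,x-f_a(x)\,a.$$
By \eqref{kernel}, the reduction $\eta$ of this vector satisfies $\bar T(p,\eta,\cdot)=-\bar f_\alpha(\xi)\,\bar T(p,\alpha,\cdot)\ne0$. Thus $y$ is trivial by Lemma \ref{case1}, and $x$ is trivial by Lemma \ref{lemthird} i).
\end{proof}

\begin{lemma}\label{case3}
If \eqref{kernel} holds and $\xi$ is a singular point of $X_0$, then $x$ is trivial.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\kappa^N$ be the smallest subspace with $\xi\in\Lambda\otimes_\kappa\lambda$. It is spanned by the $\kappa$-points of the closure of $\xi$ in $X_0$, and all these points are singular. By \eqref{kernel} and the minimality of $\Lambda$, each of them satisfies $\bar T(p,\Lambda,\cdot)=0$. Therefore
\begin{equation}\label{isotropic}
\bar T(\Lambda,\Lambda,\cdot)=0.
\end{equation}
By \eqref{taylor2}, every derivative $\bar f_w$ is then additive on $\Lambda$. It vanishes on lines spanning $\Lambda$, hence on $\Lambda$. By \eqref{taylor1}, the same follows for $\bar f$. Thus $\bP(\Lambda)\subset\Sing(X_0)$.

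Let $b$ be given by Lemma \ref{lemlinear} ii), and choose $p\in\Lambda$ and $u\in\kappa^N$ with $\bar T(b,p,u)\ne0$. For $t\in\kappa$, replacing $b$ by $b+tp$ changes neither $\bar f(b)$, nor the values $\bar f_{p'}(b)$ for $p'\in\Lambda$, nor $\bar T(b,\Lambda,\cdot)$. On the other hand,
$$\bar f_u(b+tp)=\bar f_u(b)+t\,\bar T(b,p,u).$$
So we may assume that $\bar f_u(b)=0$.

We apply Proposition \ref{proplift} to $b$ and $\bar E=\langle u,p\rangle$. Condition i) holds by construction. Condition ii) holds because $\bar T(b,p,p)=0$ by \eqref{isotropic}, while $\bar T(b,p,u)\ne0$. For iii), we have $\bar f_\xi(b)=0$ because $\xi\in\Lambda\otimes\lambda$. Finally, the linear form $\bar T(b,u,\cdot)$ is defined over $\kappa$ and is non-zero on $\Lambda$. By the minimality of $\Lambda$, it is non-zero at $\xi$.
\end{proof}

\begin{remark}\label{remreal}
The hypothesis that $k$ be algebraically closed cannot be dropped. Let $g(x_1,\dots,x_{n+1})$ be a general real cubic form whose maximum on the unit sphere is $1$, and consider
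$$x_0^3-3x_0(x_1^2+\dots+x_{n+1}^2)+2(1-t)\,g=0.$$
The fiber at $t=0$ has a real node, so it is rational over $\bR$. For small $t>0$ the real locus has two connected components. Hence the generic fiber is not $R$-trivial over the field of real Puiseux series.
\end{remark}

\section{The integral coniveau of the primitive cohomology}\label{sectconiveau}

In this section we work over $\bC$, and cohomology has integer coefficients. We say that a subgroup of $H^n(X)$ is \emph{supported on} a closed subset $Z$ if it lies in the image of $H^n_Z(X)\cong H_n(Z)$.

\begin{proposition}\label{propconiveau}
If $X$ is a smooth cubic of dimension $n\ge5$, then $H^n_0(X)$ is supported on a closed subset of codimension at least $2$.
\end{proposition}

We need the following standard spreading argument.

\begin{lemma}\label{lemspread}
Let $\calY\to B$ be a family of cubic $m$-folds over a smooth connected curve. Assume that $H^m_0(Y_t)$ is supported in codimension $2$ for uncountably many smooth fibers. Then there is a closed subset $Z\subset\calY$ such that $Z_t$ has codimension at least $2$ in $Y_t$ for every $t$, and supports $H^m_0(Y_t)$ whenever $Y_t$ is smooth.
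\end{lemma}
\begin{proof}
By generic topological triviality, the property of supporting the primitive lattice is constructible on the relative Hilbert scheme of the smooth fibers. This scheme has countably many components. Hence there is a curve dominating $B$ which parametrizes subschemes of codimension at least $2$ with this property. Let $Z$ be the union of those components of the closure of the locus swept out by these subschemes which dominate $B$. It has the required codimension in every fiber, and $Z_t$ supports $H^m_0(Y_t)$ for all but finitely many $t$. Over a small disk around one of the remaining points $t$, the set $Z$ retracts onto $Z_t$. This gives the claim for $Y_t$ when it is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propconiveau}]
We argue by induction on $n$.

\smallskip
\noindent{\bf Case 1 ($n=5$).}
Collino \cite{collino} proved that the planes in a general cubic fivefold $X$ form a smooth surface $F$, and that the Abel--Jacobi map $\mathrm{Alb}(F)\to J(X)$ is an isomorphism. In particular, the cylinder map $H_1(F)\to H_5(X)$ is surjective. For a smooth ample curve $C\subset F$, the map $H_1(C)\to H_1(F)$ is surjective too. So $H^5(X)$ is supported on the threefold swept out by the planes of $C$. Lemma \ref{lemspread} extends this to all smooth cubic fivefolds.

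\smallskip
\noindent{\bf Case 2 ($n\ge6$).}
Let $\pi:\calY\to\bP^1$ be a Lefschetz pencil of hyperplane sections of $X$. By induction, Lemma \ref{lemspread} applies to it and gives a subset $Z\subset\calY$. Choose a dense affine open set $A\subset\bP^1$ over which $\pi$ is smooth and the pair $(\calY,Z)$ is topologically locally trivial. Denote by $R^j$, $R^{n-1}_0$ and $R^{n-1}_Z$ the local systems on $A$ with fibers $H^j(Y_t)$, $H_0^{n-1}(Y_t)$ and $H^{n-1}_{Z_t}(Y_t)$.

Let $\gamma\in H^n_0(X)$, and use the same letter for its pull-back to $\calY$. The Gysin map $H^n(Y_t)\to H^{n+2}(X)$ is an isomorphism for $t\in A$, so $\gamma|_{Y_t}=0$. By the Leray spectral sequence, the restriction of $\gamma$ to $\calY_A=\pi^{-1}(A)$ lies in $H^1(A,R^{n-1})$.

Cup product with $h$ embeds $R^{n-1}/R_0^{n-1}$ in the constant local system $R^{n+1}$, which is $\bZ$ or $0$. This embedding is injective on $H^1(A,\cdot)$. As $\gamma\cup h=0$, the class $\gamma|_{\calY_A}$ comes from $H^1(A,R_0^{n-1})$.

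The image of $R_Z^{n-1}$ in $R^{n-1}$ contains $R^{n-1}_0$. The functor $H^1(A,\cdot)$ is right exact on local systems, because $A$ has the homotopy type of a graph. Hence $\gamma|_{\calY_A}$ comes from $H^1(A,R_Z^{n-1})\subset H^n_Z(\calY_A)$. In other words, $\gamma$ vanishes on $\calY_A\setminus Z$.

Let $Z'$ be the union of $Z$ and the nodes of the singular fibers. By the Gysin sequence, the restriction of $\gamma$ to $\calY\setminus Z'$ is a sum of push-forwards of classes in $H^{n-2}(Y_t\setminus Z')$, for the finitely many $t\notin A$. By Lemma \ref{lemunram}, each of these classes vanishes outside a divisor of $Y_t$. Thus $\gamma$ vanishes outside a closed subset of codimension at least $2$ in $\calY$. The map $\calY\to X$ is an isomorphism outside the base locus of the pencil, which has codimension $2$, so the same holds on $X$. Since $H^n_0(X)$ is finitely generated, the proposition follows.
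\end{proof}

\section{Proof of the main results}\label{sectproofs}

\subsection{Proof of Theorem \ref{main1}}
The statement on $R$-equivalence is Proposition \ref{proptrivial}. Fix $o\in X(k)$, and let $z$ be a closed point of $X_L$ with residue field $L'$. The field $L'$ is again a henselian valued extension of $k$. So the tautological $L'$-point over $z$ is $R$-equivalent to $o$, and hence rationally equivalent to it. Pushing forward to $X_L$ gives $[z]=[L':L]\,[o]$ in $\CH_0(X_L)$. \qed

\subsection{Proof of Theorem \ref{main2}}
Let $Z\subset X$ be given by Proposition \ref{propconiveau}. By Lemma \ref{lemunram}, there is a divisor $D\supset Z$ such that the left vertical map is zero in the following diagram, whose rows are exact:
$$
\begin{array}{ccccc}
H^{n-1}(X\setminus Z,\bZ)&\longrightarrow&H^n_Z(X,\bZ)&\longrightarrow&H^n(X,\bZ)\\
\big\downarrow&&\big\downarrow&&\big\|\\
H^{n-1}(X\setminus D,\bZ)&\longrightarrow&H^n_D(X,\bZ)&\longrightarrow&H^n(X,\bZ).
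\end{array}
$$
The middle vertical map therefore factors through the image $M$ of $H^n_Z(X,\bZ)$ in $H^n(X,\bZ)$. All maps in the diagram are morphisms of mixed Hodge structures. By strictness, so is the induced map $M\to H^n_D(X,\bZ)$. It lifts the inclusion of $M$, and $M$ contains $H^n_0(X,\bZ)$. \qed

\section{Consequences for the stable rationality problem}\label{sectapp}

\subsection{Cubic fourfolds and the period map}
Consider an algebraic family of smooth cubic fourfolds over a punctured disk, and let $X$ be the corresponding cubic over $\bC((t))$. The family has a limit period $\omega$ in the Baily--Borel compactification $(\calD/\Gamma)^*$. Put $U=(\calD\setminus(\calH_\Delta\cup\calH_\infty))/\Gamma$, with the notation of \cite{laza}.

\begin{corollary}
Let $\lambda$ be any extension of $\bC$, and let $L=\bigcup_e\lambda((t^{1/e}))$.
\begin{itemize}
\item[i)] If $\omega\notin U$, then $X(L)/R$ is a single point.
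\item[ii)] If $\omega\in U$, then $X(L)/R\cong X_\omega(\lambda)/R$, where $X_\omega$ is the smooth cubic fourfold with period $\omega$.
\end{itemize}
\end{corollary}
\begin{proof}
The period map identifies the moduli space of smooth cubic fourfolds with $U$, by Voisin's Torelli theorem \cite{voisin86} and by \cite[Thm.~1.1]{laza}. Smooth cubics are GIT stable. Hence a semistable limit of the family is smooth exactly when $\omega\in U$, and it is then isomorphic to $X_\omega$. Part i) now follows from Theorem \ref{main1}.

Part ii) follows from Koll\'ar's theorem \cite[Thm.~2]{kollar}, applied over the rings $\lambda[[t^{1/e}]]$. It states that for a smooth projective scheme over a henselian discrete valuation ring, with separably rationally connected special fiber, specialization is bijective on $R$-equivalence classes.
\end{proof}

\subsection{The specialization method}
The criteria of \cite{ctp,totaro,schreieder}, which are the ones behind \cite{hotchkiss,bbpz}, work by finding two smooth points of a special fiber, over an extension of the residue field, that are not rationally equivalent. They allow the variety to be replaced by any birational model. For cubics, such points never exist.

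\begin{corollary}\label{corspecial}
Let $S$ be a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $\kappa$, and let $k$ be an algebraic closure of its fraction field. Let $X$ be a smooth cubic of dimension $n\ge2$ over $k$ which has no model with smooth special fiber. Let $\calY$ be a flat projective $S$-scheme such that $\calY_k$ is integral and stably birational to $X$. Then, for every field $\lambda\supset\kappa$, any two smooth $\lambda$-points of $\calY_\lambda$ are rationally equivalent on $\calY_\lambda$.
\end{corollary}
\begin{proof}
Choose a complete discrete valuation ring $S'\supset S$ with the same uniformizer and with residue field $\lambda$. The two points lift to $S'$-points of the smooth locus of $\calY$. Every finite extension of $S$ is defined by an Eisenstein polynomial. So $L=S'\otimes_Sk$ is a henselian valued field, and it is a union of discretely valued fields with residue field $\lambda$.

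A semistable model of $X$ has singular special fiber, so $X(L)/R$ is a point by Theorem \ref{main1}. The same holds for a resolution of $\calY_k$, by stable birational invariance. Thus the two lifts are rationally equivalent on $\calY_L$, and hence over one of these discretely valued subfields. We conclude by the specialization homomorphism for Chow groups \cite[\S20.3]{fulton}.
\end{proof}

\subsection{The case of cubic threefolds}
We close by checking that Theorem \ref{main2} fails for $n=3$. The computation is the one used by Voisin in \cite{voisin17}.

\begin{proposition}\label{threefold}
A very general cubic threefold does not satisfy $(*)$.
\end{proposition}
\begin{proof}
Suppose that $X$ satisfies $(*)$. Choose a birational morphism $X'\to X$, with $X'$ smooth and projective, such that the preimage $D'=\bigcup D_i$ of $D$ is a divisor with simple normal crossings. There is an exact sequence
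$$0\to\bigoplus_i H^1(D_i,\bZ)(-1)\to H^3_{D'}(X',\bZ)\to\bigoplus_{i<j}H^0(D_i\cap D_j,\bZ)(-2).$$
The last term is torsion free of weight $4$. So the lift in $(*)$ gives morphisms of Hodge structures $s_i:H^3(X,\bZ)\to H^1(D_i,\bZ)(-1)$, whose Gysin images add up to the pull-back to $X'$. For $\alpha,\beta\in H^3(X,\bZ)$ we obtain
$$\int_X\alpha\beta=\sum_i\int_{D_i}s_i(\alpha)\,s_i(\beta)\,c_1(\calO(D_i))+\sum_{i\ne j}\int_{D_i\cap D_j}s_i(\alpha)\,s_j(\beta).$$

Each $s_i$ is the pull-back along a morphism $\varphi_i:D_i\to J(X)$. The right side is the value on $\alpha\wedge\beta$ of the algebraic $1$-cycle
$$\sum_i\varphi_{i*}(D_i|_{D_i})+\sum_{i<j}\bigl((\varphi_i+\varphi_j)_*-\varphi_{i*}-\varphi_{j*}\bigr)[D_i\cap D_j].$$
Up to sign, the left side is the value of the minimal class $\Theta^4/4!$. This class is not algebraic for very general $X$ by \cite[Thm.~1.3]{egfs}, a contradiction.
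\end{proof}

For the very general cubic fourfold, condition $(*)$ remains open. The proof of Theorem \ref{main2} does not apply there, because $h^{3,1}=1$ prevents the primitive cohomology from being supported in codimension two.

\end{document}
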